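\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\bsig}{\overline{\sigma}}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\br}{\overline{r}}
\newcommand{\tp}{{}^{t}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Symm}{Symm}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
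\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\Nm}{N}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title{An effective large image theorem for automorphic representations of $\GSp(4)$ over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a genuine cohomological cuspidal representation of $\GSp(4)$ over a totally real field. We bound, in terms of the weight $w$ and the conductor $N$, the product of all the primes of the coefficient field $E$ at which the residual Galois representation fails to have large image. Over $\Q$ the logarithm of its norm is $O_\varepsilon([E:\Q]\,w^2(\log w)N^{1/2+\varepsilon})$. Over other fields, the self-duality of the integral cohomology of unitary Shimura varieties takes the place of Serre's conjecture.
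\end{abstract}

\section*{Introduction}

Let $f$ be a newform of weight at least two without complex multiplication. By work of Serre, Swinnerton-Dyer, Momose and Ribet (see \cite{Rib}), its mod $\lambda$ Galois representation has projective image $\PSL(2,\F_{\ell^s})$ or $\PGL(2,\F_{\ell^s})$ for all but finitely many $\lambda$. Billerey and Dieulefait \cite{BD} bounded the remaining, \emph{exceptional}, primes in terms of the weight and the level.

For a genuine cohomological representation $\pi$ of $\GSp(4,\A_\Q)$, Dieulefait and Zenteno \cite{DZ}, following Dieulefait's study of level one \cite{Di02}, showed that the exceptional primes have density zero. Weiss \cite{We} proved that they are finite in number. Kumar, Kumari and Weiss \cite{KKW} deduced an adelic open image theorem, and Hui \cite{Hui1} treated abstract symplectic systems over $\Q$. None of these papers bounds the exceptional primes in terms of the weight and the level. Over other totally real fields, Hui \cite{Hui2} proved irreducibility in characteristic zero for almost all $\lambda$, and noted that residual irreducibility should follow from a strong form of Serre's conjecture (see \cite{DP} for a recent case of that conjecture). The recent residual results of Shavali \cite{Shav} for $\GL(4)$ hold for a set of primes of density one.

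In this paper we give such a bound over every totally real field $F$. Let $d=[F:\Q]$, let $w$ be the motivic weight of $\pi$, $N$ the norm of its conductor and $E$ its coefficient field. Theorem \ref{main} states that
\[
\sum_{\lambda\ \mathrm{exceptional}}\log\Nm\lambda\ \le\ c\,[E:\Q]\,w^{d+1}(\log w)\,N^{1/2+\varepsilon}.
\]
The constant depends only on $F$ and $\varepsilon$, with one proviso: if $F\neq\Q$ and the weight is that of a symmetric cube, it also depends on $[E:\Q]$. In every case the sum is bounded by a polynomial in $w$ and $N$ that depends only on $F$. No Riemann hypothesis is assumed.

As in \cite{Di02,DZ}, we go through the maximal subgroups of $\GSp(4)$. The hardest case is a decomposition $\bsig_1\oplus\bsig_2$ with equal determinants, because it imposes no polynomial relation on the Frobenius eigenvalues. We treat it in two steps. First, we show that the $\bsig_i$ are modular. If they were not, Poincar\'e duality on a unitary Shimura variety would force a uniformizer of a patched deformation ring to be a square, up to a unit. Second, we separate $\pi$ from just one of the two resulting Hilbert forms, using an identity of Rankin--Selberg $L$-functions. We may take the one with the smaller conductor, and this gives the exponent $1/2$.

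The resulting bound for $\ell$ is exponential in $N^{1/2+\varepsilon}$. We do not obtain one that is polynomial in $N$ for fixed $w$ and $[E:\Q]$.

\subsection*{Notation}
The letter $\tau$ denotes a real embedding of $F$, and $q_v$ is the norm of a finite place $v$. Frobenius elements are geometric, and the cyclotomic character has Hodge--Tate weight $-1$. The conductor of a mod $\ell$ representation is its prime-to-$\ell$ Artin conductor. Implied constants depend only on $F$ and $\varepsilon$ unless we say otherwise.

For $\sigma$ of dimension two, $\ad\sigma$ is the trace zero adjoint and $A^3\sigma=\Symm^3\sigma\otimes(\det\sigma)^{-1}$. Away from characteristics $2$ and $3$, the map $A^3:\GL(2)\to\GSp(4)$ is injective, is the identity on scalars, and has multiplier $\det$. For $\rho$ with values in $\GSp(4)$ and multiplier $\mu$, we write $\wedge^2\rho\otimes\mu^{-1}=1\oplus\std\rho$.

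\section{Cuspidal automorphic representations of $\GSp(4)$}

Let $\pi$ be a globally generic cuspidal representation of $\GSp(4,\A_F)$ whose central character $\omega$ has finite order. Assume that each $\pi_\tau$ is a discrete series of cohomological weight $m_{1,\tau}\ge m_{2,\tau}\ge0$, with the parity of $m_{1,\tau}+m_{2,\tau}$ independent of $\tau$. Assume also that the transfer $\Pi$ of $\pi$ to $\GL(4)$ \cite[\S12]{GT} is cuspidal. Let $\n$ be the conductor of $\Pi$, and put
\[
N=\Nm\n,\qquad a_\tau=m_{2,\tau}+1,\qquad b_\tau=m_{1,\tau}+2,\qquad w=\max_\tau(a_\tau+b_\tau)\ge3 .
\]
For $v\nmid\n$, let $P_v$ be the monic polynomial whose roots are $q_v^{w/2}$ times the Satake parameters of $\Pi_v$, and let $\mu_v=q_v^w\omega(\varpi_v)$. Write $P_v(X)=(X^2-xX+\mu_v)(X^2-yX+\mu_v)$ and set
\[
R_v(T)=(T-x)(T-y),\qquad \Phi_v=(\mu_vx-y^3+3\mu_vy)(\mu_vy-x^3+3\mu_vx).
\]
Then $\Phi_v=0$ exactly when the roots of $P_v$ are $\alpha^2/\beta,\alpha,\beta,\beta^2/\alpha$ with $\alpha\beta=\mu_v$. The $\mu_v$ and the coefficients of the $P_v$ generate a number field $E$ \cite{Clo}. Given a prime $\lambda\mid\ell$ of $E$, we identify $\overline\Q_\ell$ with $\C$ in a way that induces $\lambda$.

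\begin{theo}[see \cite{Mok,BC,Car}]
There is a semisimple representation $\rho_\lambda:G_F\to\GSp(4,\overline\Q_\ell)$ that corresponds to $\Pi_v\otimes|\det|^{-w/2}$ at every finite place. Its multiplier $\mu$ is totally odd and corresponds to $\omega|\cdot|^{-w}$. It is de Rham with the four distinct Hodge--Tate weights $(w\pm b_\tau\pm a_\tau)/2\in[0,w]$, and crystalline if $\ell\nmid N$. Every $\Pi_v$ is tempered.
\end{theo}

In particular, the roots of $P_v$ are algebraic integers whose conjugates all have absolute value $q_v^{w/2}$. Let $\brho_\lambda:G_F\to\GSp(4,\overline\F_\ell)$ be the semisimplified reduction.

\begin{defi}
The prime $\lambda$ is \emph{exceptional} if the projective image of $\brho_\lambda$ is not conjugate to any $\PSp(4,\F_{\ell^s})$ or $\PGSp(4,\F_{\ell^s})$. The representation $\pi$ is \emph{genuine} if $\Pi$ is not automorphically induced and, for some $v\nmid\n$, the roots of $P_v$ do not form a geometric progression.
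\end{defi}

\begin{rema}
If either condition fails, almost every prime is exceptional. The second condition excludes symmetric cubes by means of Satake parameters. For $F=\Q$ we use only its consequence that $\Pi$ is not a twist of a symmetric cube lift, so our theorem applies under the hypotheses of \cite{DZ}.
\end{rema}

From now on $\pi$ is genuine. By \cite{AC}, $\Pi$ has no non-trivial self-twist. Let $I_m$ be the representation of $W_{\mathbb R}$ induced from $(z/\bar z)^m$.

\begin{lemm}
We have $\wedge^2\Pi\otimes\omega^{-1}=1\boxplus\Pi_5$ with $\Pi_5$ cuspidal.
\end{lemm}

\begin{proof}
The left side is an isobaric sum of unitary cuspidal representations \cite{Kim,He09}, and it contains $1$. Suppose that it contains a character $\chi$ exactly $m\geq1$ times. Twisted symmetric square $L$-functions do not vanish at $s=1$ \cite{Sha}, so $L(s,\Pi\times\Pi\otimes(\omega\chi)^{-1})$ has a pole there of order at least $m$. Hence $m=1$ and $\Pi\cong\Pi\otimes\chi$, so $\chi=1$.

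If $\Pi_5$ is not cuspidal, it therefore has a self-dual constituent on $\GL(2)$. As $\Pi_{5,\tau}$ has parameter $1\oplus I_{a_\tau}\oplus I_{b_\tau}$, the central character $\eta$ of this constituent has order two. At an unramified place with $\eta(v)=-1$, the number $-1$ is a Satake parameter of $\Pi_5$, and then the parameters of $\Pi_v$ are stable under negation. Thus $\Pi\cong\Pi\otimes\eta$, a contradiction.
\end{proof}

\section{Lifting, counting and separating representations}

We call $\ell$ \emph{large} if $\ell>10^4w$, if $\ell$ is unramified in $F$, and if $\ell\nmid q_v\prod_{i=1}^4(q_v^i-1)$ for every $v\mid\n$. Then
\begin{equation}\label{small}
\sum_{\ell\ \mathrm{not\ large}}\log\ell\ll w+\log N .
\end{equation}
For large $\ell$ we use Fontaine--Laffaille theory \cite{FL}, with weights in a fixed interval of length $\ell-2$ containing $[-4w,5w]$. A subquotient of the reduction of a crystalline representation with weights in this range has well-defined labelled weights. These are additive in exact sequences, and they are the weights of some crystalline lift.

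\begin{lemm}\label{inertia}
Let $\ell$ be large.
\begin{enumerate}
\item For $v\mid\ell$, the quotient of any two of the four characters in $(\brho_\lambda|_{I_v})^{ss}$ has order at least $10^4$.
\item For $v\mid\n$, inertia acts on the Weil--Deligne representation of $\Pi_v$ through a group of order prime to $\ell$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since the weights are distinct, the quotient in (1) is $\theta^m$, where $\theta$ is a fundamental character of some level $f$ and $m=\sum_{j<f}m_j\ell^j$ with $0<|m_j|\le w$. Hence $0<|m|\le w(\ell^f-1)/(\ell-1)$, and the order is at least $(\ell-1)/w$. In (2), an element of $\ell$-power order is conjugate to its $q_v$-th power. So each of its eigenvalues has order dividing $q_v^i-1$ for some $i\le4$.
\end{proof}

A lift $\sigma$ of a two-dimensional $\bsig$ is \emph{minimal} if the following holds at each $v\nmid\ell$. If $\bsig(I_v)$ has order prime to $\ell$, then $\sigma(I_v)$ maps isomorphically onto it. Otherwise $\sigma|_{I_v}$ is unipotent up to a character of order prime to $\ell$. For such a lift, $\sigma$ and $A^3\sigma$ have the same conductors as their reductions.

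\begin{lemm}\label{lift}
Let $\ell$ be large, and let $\bsig:G_F\to\GL(2,\overline\F_\ell)$ be unramified outside $\n\ell$, with determinant $\bmu$ and image containing $\SL(2,\F_\ell)$. Suppose that it is Fontaine--Laffaille with distinct weights $h_\tau,w-h_\tau\in[0,w]$. Then $\bsig$ has a minimal lift with determinant $\mu$ that is crystalline with these weights.
\end{lemm}

\begin{proof}
Choose a CM quadratic extension $K/F$ split at $\n\ell$. At these places choose local lifts of the required kind with determinant $\mu$, each lying on only one component of its lifting ring. This is possible since $\mu(I_v)$ has order prime to $\ell$ for $v\mid\n$. By \cite[Theorem 4.3.1]{BGGT}, $\bsig|_{G_K}$ has a lift $r$ on these components, unramified elsewhere, with $r^c\cong r^\vee\otimes\mu$.

The character $\psi=\mu^{-1}\det r$ is everywhere unramified, has $\ell$-power order, and satisfies $\psi\psi^c=1$. After twisting by $\psi^{-1/2}$ we have $\det r=\mu$, and so $r^c\cong r$. One of the two extensions of $r$ to $G_F$ lifts $\bsig$. As $\ell$ is odd, it has determinant $\mu$ and is unramified outside $\n\ell$.
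\end{proof}

We shall also use two theorems of \cite{BGGT} about a regular, totally odd, polarized representation of dimension four over a CM or totally real field unramified at the large prime $\ell$. Assume that it is Fontaine--Laffaille, and that its reduction stays irreducible after adjoining $\zeta_\ell$. Then it is potentially automorphic (Theorem 4.5.1). It is automorphic if its reduction has an automorphic Fontaine--Laffaille lift, over the given field or over a solvable CM extension where the same hypotheses hold (Theorem 4.2.1 and Lemma 2.2.2). We refer to the second statement as \emph{automorphy lifting}.

\begin{lemm}\label{count}
Fix regular Hodge--Tate weights in $[0,w]$. There are $O(w^{6d}N^4)$ regular algebraic cuspidal representations of $\GL(4,\A_F)$ with these weights and conductor dividing $\n$. For $\GL(2,\A_F)$ there are $O(w^d(\Nm\mathfrak m)^{1+\varepsilon})$ with these weights, conductor $\mathfrak m$ and a given central character. Moreover $[E:\Q]\ll w^{6d}N^4$.
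\end{lemm}

\begin{proof}
The new vectors give linearly independent classes in the cohomology of a locally symmetric space \cite{Clo}. By Shapiro's lemma, this is the cohomology of finitely many arithmetic groups depending only on $F$, with coefficients in modules of dimension $O(w^{6d}N^4)$, respectively $O(w^d(\Nm\mathfrak m)^{1+\varepsilon})$. The cohomology of a fixed arithmetic group has dimension at most a constant times that of the coefficients. For the last claim, count the Galois conjugates of $\Pi$. Their weights are permutations of those of $\Pi$, and $\Pi$ determines $\omega$ because it has no self-twist.
\end{proof}

The next lemma is a form of Brumley's argument for effective multiplicity one.

\begin{lemm}\label{sep}
Let each of $A(s)$ and $B(s)$ be a product of at most two Rankin--Selberg $L$-functions of cuspidal representations of groups $\GL(m,\A_F)$, $m\le5$. Assume that these representations are tempered and unramified outside $\n\infty$, with central characters of finite order and analytic conductors $(wN)^{O(1)}$. If $B$ is entire and exactly one factor of $A$ has a pole, then the Euler factors of $A$ and $B$ differ at some $v\nmid\n$ with $\log q_v\ll\log(wN)$.
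\end{lemm}

\begin{proof}
By \cite[Theorems 3 and 5]{Bru}, the residue of $A$ at $s=1$ is at least $(wN)^{-O(1)}$ in absolute value. By convexity, $A$ and $B$ are at most $(wN(1+|s|))^{O(1)}$ on $\mathrm{Re}\,s=1/2$. By temperedness, both estimates survive the removal of the Euler factors at $\n$.

Fix a smooth $\phi\ge0$, non-zero and supported in $[1/2,1]$. Sum the Dirichlet coefficients of each partial $L$-function against $\phi(\Nm\mathfrak a/Y)$. By Mellin inversion, the two sums differ by at least $(wN)^{-O(1)}Y-(wN)^{O(1)}Y^{1/2}$. This is positive for some $Y=(wN)^{O(1)}$.
\end{proof}

\section{Galois representations with large images}

\begin{theo}\label{main}
Let $\pi$ be genuine and $\varepsilon>0$. Then $\pi$ has finitely many exceptional primes, and
\[
\sum_{\lambda\ \mathrm{exceptional}}\log\Nm\lambda\ \le\ c\,[E:\Q]\,w^{d+1}(\log w)\,N^{1/2+\varepsilon}.
\]
The constant $c$ depends only on $F$ and $\varepsilon$, unless $F\ne\Q$ and $m_{1,\tau}=2m_{2,\tau}$ for every $\tau$, in which case it may also depend on $[E:\Q]$. In all cases the sum is at most $c'\,w^{12d+1}N^8\log(wN)$, where $c'$ depends only on $F$.
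\end{theo}

We use the following consequence of the classification of maximal subgroups \cite[Tables 8.12 and 8.13]{BHR}, applied over the smallest possible field.

\begin{theo}\label{class}
Let $\ell>7$, and let $\Gamma\subset\GSp(4,\overline\F_\ell)$ be a finite group whose projective image is not conjugate to any $\PSp(4,\F_{\ell^s})$ or $\PGSp(4,\F_{\ell^s})$. Then $\Gamma$ is reducible, or has a reducible subgroup of index two, or is conjugate into $A^3\GL(2,\overline\F_\ell)$, or has projective image of order at most $5040$.
\end{theo}

We also need the following result, which is proved in Section \ref{modsec}. For $F=\Q$ it follows from Serre's conjecture \cite{KW} and modularity lifting.

\begin{theo}\label{mod}
Let $\ell$ be large and $\brho_\lambda=\bsig_1\oplus\bsig_2$, where each $\bsig_i$ has determinant $\bmu$ and image containing $\SL(2,\F_\ell)$. Then the lifts $\sigma_1,\sigma_2$ given by Lemma \ref{lift} are attached to Hilbert modular forms.
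\end{theo}

For a set $\mathcal E$ of primes of $E$, we call $[E:\Q]^{-1}\sum_{\lambda\in\mathcal E}\log\Nm\lambda$ its \emph{size}. All our estimates rest on one remark. Let $D$ be a non-zero algebraic integer of degree at most $m$ over $E$, with all conjugates at most $B$ in absolute value. Then the primes dividing $\Nm_{E(D)/E}D$ form a set of size at most $m\log B$.

By \eqref{small} we may assume that $\ell$ is large. We write $\brho=\brho_\lambda$.

\subsection{Reducible images}

The constituents of $\brho$ have disjoint weights, and they are permuted by $\bsig\mapsto\bsig^\vee\otimes\bmu$. If all of them are fixed, they are non-degenerate for the symplectic form. In that case $\brho=\bsig_1\oplus\bsig_2$ with $\bsig_i$ irreducible of determinant $\bmu$. By Dickson's theorem and Lemma \ref{inertia}, each $\bsig_i$ is dihedral or has image containing a conjugate of $\SL(2,\F_\ell)$. There are thus three cases.

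\medskip
\emph{(a) Some constituent $\bsig$ is not fixed.} Its dimension $i$ is $1$ or $2$. Exchanging it with $\bsig^\vee\otimes\bmu$ if necessary, we may assume that its conductor $\mathfrak m\mid\n$ has norm at most $N^{1/2}$. The character $\det\bsig$ occurs in $\wedge^i\brho$ and has conductor dividing $\mathfrak m$. Its weights $h_\tau\in[0,iw]$ all differ from $iw/2$, because $\bsig$ and $\bsig^\vee\otimes\bmu$ have disjoint weights.

Fix $v\nmid\n$, unramified and of degree one over $\Q$, with $\log q_v\ll\log 2N$. Let $h$ be the class number of $F$. Choose a generator $\alpha$ of $v^h$ whose conjugates are all at most $q_v^{O(1)}$. Put $m=2\,|(\cO_F/\mathfrak m)^\times|$ and $\beta=\prod_\tau\tau(\alpha)^{mh_\tau}$. If $v\nmid\ell$, class field theory gives $\det\bsig(\Frob_v)^{hm}\equiv\beta$. Hence $\lambda$ divides the norm of
\[
D=q_v\prod_\gamma(\beta-\gamma^{hm}),
\]
where $\gamma$ runs over the products of $i$ roots of $P_v$.

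If $D=0$, then $\beta^2=q_v^{hmiw}$, since $\beta$ is real. A prime above $q_v$ in the Galois closure of $F$ divides $\tau(\alpha)$ for exactly one $\tau$. Comparing valuations there gives $h_\tau=iw/2$, which is false. So $D\ne0$.

There are $O(N^\varepsilon)$ choices of $(i,\mathfrak m,(h_\tau))$, and $D$ has degree at most $d!$ over $E$. These primes therefore form a set of size $O(wN^{1/2+\varepsilon})$.

\medskip
\emph{(b) Some $\bsig_i$ is dihedral.} Then $\bsig_i\cong\bsig_i\otimes\eta$ for a quadratic character $\eta\neq1$. By Lemma \ref{inertia}, $\eta$ is unramified at $\ell$. It is thus one of $O(N^\varepsilon)$ characters, each with conductor of norm $O(N)$. Apply Lemma \ref{sep} to
\[
A=\zeta_F(s)L(s,\Pi_5\otimes\eta),\qquad B=L(s,\eta)L(s,\Pi_5).
\]
The Euler factors agree if $\eta(v)=1$. They also agree if $R_v(0)=0$, since the parameters of $\Pi_{5,v}$ are then $1$ and four numbers stable under negation. So the place $v$ given by the lemma has $\eta(v)=-1$ and $R_v(0)\ne0$. If $v\nmid\ell$, then $\bsig_i(\Frob_v)$ has trace zero. Hence $\lambda\mid q_vR_v(0)$, and these primes form a set of size $O(wN^\varepsilon\log w)$.

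\medskip
\emph{(c) Both images contain $\SL(2,\F_\ell)$.} We may assume that the conductor of $\bsig_1$ has norm at most $N^{1/2}$. Let $\mathcal F$ be the set of non-dihedral cuspidal representations $f$ of $\GL(2,\A_F)$ with central character $\omega$, weights $1+b_\tau\pm a_\tau$, and conductor dividing $\n$ of norm at most $N^{1/2}$. By Theorem \ref{mod}, $\sigma_1$ corresponds to $f\otimes|\det|^{-w/2}$ for some $f\in\mathcal F$. Write $t_v(f)$ for the Frobenius traces in this normalization. The group $\mathrm{Aut}(\C/E)$ permutes these systems of traces, and $|\mathcal F|\ll w^dN^{1/2+\varepsilon}$ by Lemma \ref{count}.

Fix $f\in\mathcal F$. If $R_v(t_v(f))=0$, then $\Pi_v=f_v\boxplus f'_v$ for some $f'_v$ with the same central character as $f_v$. On local parameters this gives
\[
f_v^\vee\otimes\Pi_v=\ad f_v\oplus\Pi_{5,v}.
\]
Tensor this with $\ad f_v$ and use $\ad f_v\otimes f_v=A^3f_v\oplus f_v$. We find that
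\[
A=L(s,\ad f\times\ad f)\,L(s,\ad f\times\Pi_5),\qquad B=L(s,(A^3f)^\vee\times\Pi)\,L(s,f^\vee\times\Pi)
\]
have the same Euler factor at $v$. The representations $\ad f$ and $A^3f$ are cuspidal \cite{GJ,KS}, and $B$ is entire because $\Pi\not\cong A^3f$. So Lemma \ref{sep} provides $v$ with $\log q_v\ll\log(wN)$ and $D=q_vR_v(t_v(f))\neq0$.

The degree of $D$ over $E$ is at most the cardinality of the orbit of $f$. Every $\lambda$ whose form lies in this orbit divides the norm of $D$. Summing over orbits, these primes form a set of size
\[
O\big(|\mathcal F|\,w\log(wN)\big)=O\big(w^{d+1}(\log w)N^{1/2+\varepsilon}\big).
\]

\subsection{Images with a reducible subgroup of index two}

If $\brho$ is irreducible but becomes reducible over a quadratic extension, then $\brho\cong\brho\otimes\eta$ with $\eta$ as in case (b). Apply Lemma \ref{sep} to $L(s,\Pi\times\Pi^\vee)$ and $L(s,\Pi\times\Pi^\vee\otimes\eta)$. We obtain $v$ with $\eta(v)=-1$ and $P_v(X)\ne P_v(-X)$, so the sum of the roots of $P_v$ is non-zero. The prime $\lambda$ divides $q_v$ times this sum. These primes form a set of size $O(wN^\varepsilon\log w)$.

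\subsection{Images in the stabilizer of a twisted cubic}

Let $\mathcal C$ be the set of $\lambda$ above large primes for which $\brho=A^3\bsig$ is irreducible. Then $\det\bsig=\bmu$. By Dickson's theorem and Lemma \ref{inertia}, the image of $\bsig$ contains a conjugate of $\SL(2,\F_\ell)$.

Since $\bsig$ is a summand of $\brho\otimes\std\brho$, it is Fontaine--Laffaille with weights $h_\tau,h'_\tau\in[-w,2w]$. Applying $A^3$ to a local crystalline lift shows that $\brho$ has weights $2h_\tau-h'_\tau,\,h_\tau,\,h'_\tau,\,2h'_\tau-h_\tau$. Thus $\mathcal C$ is empty unless $m_{1,\tau}=2m_{2,\tau}$ for all $\tau$. In that case Lemma \ref{lift} gives a lift $\sigma$, and we prove three bounds.

\medskip
\emph{(a) The size of $\mathcal C$ is $O(w\log 2N)$, with a constant depending also on $[E:\Q]$.} Every $\lambda\in\mathcal C$ divides $q_v\Phi_v$ for all $v\nmid\n$. It suffices to find a small $v$ with $\Phi_v\ne0$, which we do by the Faltings--Serre method.

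Fix $\lambda_0\mid2$. As a function of $\rho_{\lambda_0}(\Frob_v)$, the number $\Phi_v$ is a fixed virtual character of $\GSp(4)$. It is therefore given by a conjugation-invariant linear form on the $\Z_2$-algebra $\mathcal A$ spanned by the image of $G_F$ in a fixed algebraic representation. This algebra has rank $O([E:\Q])$, because the representation is semisimple with traces in $E_{\lambda_0}$. The form is non-zero, since $\Phi_v\neq0$ for one $v$, and hence for infinitely many by Chebotarev's theorem.

The map $G_F\to(\mathcal A/2\mathcal A)^\times$ cuts out an extension of bounded degree, unramified outside $2\n$. By \cite{LMO} and \cite[\S\S1--2]{Se81}, every conjugacy class of its Galois group contains some $\Frob_v$ with $v\nmid2\n$ and $\log q_v\ll_{[E:\Q]}\log2N$. By Nakayama's lemma the conjugates of these Frobenius elements span $\mathcal A$. So one of them has $\Phi_v\ne0$.

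\medskip
\emph{(b) The size of $\mathcal C$ is $O(w^{6d+1}N^4\log(wN))$.} By automorphy lifting, $A^3\sigma$ comes from a cuspidal $\Pi'$ with the weights of $\Pi$ and conductor dividing $\n$. As $\pi$ is genuine, $\Pi'\ne\Pi$. Apply Lemma \ref{sep} to $L(s,\Pi\times\Pi^\vee)$ and $L(s,\Pi'\times\Pi^\vee)$. We obtain $v$ at which some coefficient of $P_v$ differs from its analogue for $\Pi'$, and we take for $D$ the difference times $q_v$.

Summing over orbits as before, $\mathcal C$ has size $O(mw\log(wN))$. Here $m$ is the total number of $\mathrm{Aut}(\C/E)$-conjugates of the $\Pi'$ that arise. Lemma \ref{count} gives $m\ll w^{6d}N^4$.

\medskip
\emph{(c) If $F=\Q$, the size of $\mathcal C$ is $O(w^2(\log w)N^{1/2+\varepsilon})$.} We show that $m\ll wN^{1/2+\varepsilon}$. By \cite{KW} and modularity lifting, $\Pi'=A^3f$ with $f$ of weight $m_2+2$ and central character $\omega$. Write $N=\prod p^{n_p}$. The inertial types of $A^3f_p$ and $\Pi_p$ have order prime to $\ell$ and the same reduction, so they are equal. This persists after conjugation over $E$. If $r_p$ is their common value, the inertial type of $f_p$ is a summand of $r_p\otimes\wedge^2r_p\otimes\omega_p^{-1}$. So there are $O(1)$ possibilities for it, and it is trivial if $p\nmid N$.

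Now $f_p$ contains an irreducible representation $\kappa_p$ of $\GL(2,\Z_p)$ that depends only on its inertial type and on whether it is special \cite{He02}. We claim that $\dim\kappa_p\le2p^{n_p/2}$.
\begin{itemize}
\item If $f_p$ is special, then $\dim\kappa_p=p$ and $n_p\ge3$.
\item Suppose that $f_p=\chi_1\boxplus\chi_2$, where $\chi_1/\chi_2$ has conductor $p^e$. Then $\dim\kappa_p\le2p^e$. The four characters of $A^3f_p$ form two pairs with quotient $\chi_1/\chi_2$, so $n_p\ge2e$.
\item Suppose that $f_p$ is supercuspidal, and let $p^e$ be the least conductor of a twist. Then $\dim\kappa_p\le p^{\lceil e/2\rceil}$. A non-trivial element of finite order in $\GL(2,\C)$ fixes at most a plane in $A^3$, so the formula for the Artin conductor gives $n_p\ge e$. If $e$ is odd, inertia has non-abelian image and fixes at most a line in $A^3$. Indeed, two independent fixed cubic forms would give a non-constant invariant rational function of degree at most three. So in this case $n_p\ge e+1$.
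\end{itemize}
By the Eichler--Shimura isomorphism, the number of $f$ containing $\kappa=\bigotimes\kappa_p$ is at most
\[
\dim H^1(\SL(2,\Z),\Symm^{m_2}\otimes\kappa^\vee)\le2w\dim\kappa .
\]
Summing over the possible $\kappa$ gives $m\ll wN^{1/2+\varepsilon}$.

\subsection{Conclusion}

By Lemma \ref{inertia}, the last case of Theorem \ref{class} does not occur for large $\ell$. Adding \eqref{small} and the sizes found above gives the first bound of Theorem \ref{main}. For $\mathcal C$ we use (c) if $F=\Q$ and (a) otherwise. Using (b) instead, together with $[E:\Q]\ll w^{6d}N^4$, gives the second bound. \qed

\section{Modularity of the two constituents}\label{modsec}

We now prove Theorem \ref{mod}. Let $\cO$ be the ring of integers of a sufficiently large $\ell$-adic field, with uniformizer $\varpi$ and residue field $k$. Put
\[
\br_1=\bsig_1\otimes\bsig_2^\vee,\qquad \br=\std\brho=\br_1\oplus1 .
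\]
Thus $\br$ is the residual representation of $\Pi_5$. The main task is to show that $\br_1$ is automorphic over a solvable extension.

Call a CM field $K$ \emph{admissible} if it is solvable Galois over $F$, unramified at $\ell$, and satisfies two further conditions. Its real subfield $K^+$ is not $\Q$, and every prime that divides $\ell N$ or ramifies in $K$ splits in some imaginary quadratic subfield of $K$.

Any totally real or CM solvable Galois extension $L/F$ unramified at $\ell$ lies in an admissible field. Indeed, adjoin $\sqrt{-p_i}$ for $i\in\Z/3$, where the primes $p_i$ are $-1$ modulo $8\ell N\,\mathrm{disc}(L)$ and $p_i$ splits in $\Q(\sqrt{-p_{i+1}})$.

\subsection{The residual image}

Let $\Gamma_0$ be the last term of the derived series of $\br(G_F)$. It lies in $\br(G_L)$ for every solvable extension $L/F$. Write $M_5(k)=\g_0\oplus\g_1$, where $\g_0=M_4(k)\times k$ and $\g_1$ consists of the off-diagonal blocks.

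\begin{lemm}\label{image}
\begin{enumerate}
\item $\Gamma_0$ acts absolutely irreducibly on $\br_1$. The eigenprojectors of the elements of $\Gamma_0$ with five distinct eigenvalues span $\g_0$.
\item If $K$ is admissible, the Galois closure $M$ over $\Q$ of the field cut out by $\br|_{G_K}$ does not contain $\zeta_\ell$.
\end{enumerate}
\end{lemm}

\begin{proof}
By Goursat's lemma, $\Gamma_0$ is the image of $\SL(2,\F_{\ell^s})\times\SL(2,\F_{\ell^{s'}})$, or of the graph of a field automorphism $x\mapsto x^{\ell^j}$ of $\SL(2,\F_{\ell^s})$ with $0\le j<s$. If $j=0$, then $\bsig_2\cong\bsig_1\otimes\chi$ with $\chi^2=1$, contrary to Lemma \ref{inertia}. So Steinberg's tensor product theorem shows that $\br_1$ and $\ad\bsig_1\otimes\ad\bsig_2$ are absolutely irreducible under $\Gamma_0$.

A diagonal element acts on $\br$ with eigenvalues $1,x^{\pm1}y^{\pm1}$. In the first case these are distinct if $x$ generates $\F_\ell^\times$ and $y=x^2$. In the second they are distinct if $x$ generates $\F_{\ell^s}^\times$. The span in (1) is $\Gamma_0$-stable, and we have just seen that it contains all diagonal matrices. It therefore contains each summand of
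\[
\g_0=k\oplus k\oplus\ad\bsig_1\oplus\ad\bsig_2\oplus(\ad\bsig_1\otimes\ad\bsig_2).
\]

The group $\br(G_F)$ has a normal series with three factors: a group killed by $2$, a product of non-abelian simple groups, and a group killed by $2$. This property passes to normal subgroups and to subdirect products. So it holds for $\Gal(M/\widetilde K)$, where $\widetilde K$ is the Galois closure of $K$. The abelian quotients of this group are then killed by $4$, whereas $\widetilde K(\zeta_\ell)/\widetilde K$ is cyclic of order $\ell-1$.
\end{proof}

\begin{prop}\label{key}
For some admissible $K$, the representation $\br_1|_{G_K}$ has a polarized automorphic lift that is crystalline above $\ell$ with weights in $[-w,w]$.
\end{prop}

Until the end of Section \ref{patch} we assume that this is false.

\subsection{The cohomology of a unitary Shimura variety}

Let $K$ be admissible, and fix a complex conjugation $c$. Let $G$ be the unitary group of a diagonal hermitian form on $K^5$ that has signature $(4,1)$ at one real place and is definite at the others. It is unramified at every finite place. At a split place $v=\tilde v\tilde v^c$ we identify it with $\GL(5,K_{\tilde v})$. Its Shimura varieties $\mathrm{Sh}_U$ are projective fourfolds over $K$.

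We use levels $U=\prod U_v$ that are hyperspecial above $\ell$ and above every prime that splits in no imaginary quadratic subfield of $K$. To avoid stabilizers, fix a split place $v_0$ of large residue characteristic whose norm is a primitive root modulo $\ell$. We impose full level at $v_0$ and then take invariants under the finite group $\GL(5,\F_{q_{v_0}})$, whose order is prime to $\ell$.

The weight of $\Pi_5$ defines an algebraic representation of $\mathrm{Res}_{K^+/\Q}G$. Since $2w<\ell$, its reduction is irreducible. Hence it has a unique $U_\ell$-stable lattice up to scaling, which gives a local system $\mathcal L$. Let $H(U)$ be the localization of $H^4(\mathrm{Sh}_{U,\overline K},\mathcal L)(2)$ at the maximal ideal defined by $\br$ in the algebra of Hecke operators at the good split places.

For a conjugate self-dual regular algebraic cuspidal representation $\Sigma$ of $\GL(5,\A_K)$, we normalize its Galois representation so that $r_\Sigma^c\cong r_\Sigma^\vee$.

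\begin{prop}\label{coh}
\begin{enumerate}
\item $H(U)$ is free over $\cO$. If $U'\lhd U$ and $\Delta=U/U'$ is an abelian $\ell$-group, then $H(U')$ is free over $\cO[\Delta]$, with coinvariants $H(U)$.
\item We have
\[
H(U)\otimes\overline\Q_\ell\cong\bigoplus_\Sigma\Big(\bigotimes_{v\ \mathrm{split}}\Sigma_{\tilde v}^{U_v}\Big)\otimes r_\Sigma .
\]
Here $\Sigma$ runs over the representations as above that have the weight of $\Pi_5$, are unramified at inert places, and have residual representation $\br|_{G_K}$. Each $r_\Sigma$ that occurs is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
Some of the results that we quote are stated for the group of unitary similitudes. This group is a central quotient of $\mathrm{Res}_{K^+/\Q}G\times\mathrm{Res}_{K_0/\Q}\mathbb G_m$, for $K_0\subset K$ imaginary quadratic, compatibly with Shimura data. Geometrically, $\mathrm{Sh}_U$ is a union of components of the similitude variety. So those results apply to $G$, without the twist by the character of the second factor.

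(1) By Lemma \ref{image}(2), there are infinitely many primes $p\not\equiv1\bmod\ell$ that split completely in $K$ and satisfy $\br(\Frob_v)=1$ for all $v\mid p$. At such a prime no two Satake parameters have ratio $p$ modulo $\varpi$. Under this condition the localized mod $\ell$ cohomology of a compact unitary Shimura variety is concentrated in the middle degree. This is the theorem of Caraiani and Scholze \cite{CS}, in the form \cite[Theorem 1.4]{Kos}.

For $\mathcal L/\varpi$, pass to a trivializing cover to get vanishing below degree $4$, and use duality above it. The localized cohomology at level $U'$ is computed by a perfect complex of $\cO[\Delta]$-modules. Its derived reduction to $k$ lies in a single degree, which proves (1).

(2) A representation of $G$ that contributes has a base change which is an isobaric sum of discrete conjugate self-dual representations \cite[Corollaire 5.3]{Lab}. As $\br_1|_{G_K}$ is irreducible, this base change is cuspidal, or is the sum of a character and a cuspidal representation of $\GL(4)$. The second possibility would prove Proposition \ref{key}, so it does not occur.

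A cuspidal $\Sigma$ descends to $G$ with multiplicity one, for each of the five discrete series at infinity \cite[Th\'eor\`emes 5.4 and 5.9]{Lab}. Only discrete series contribute, and the semisimplified Galois action on the isotypic part is a multiple of $r_\Sigma$ \cite[Theorem 6.4 and Corollaries 6.5 and 6.8, Case ST]{Shin}. (We choose the sign of the Shimura datum so as to obtain $r_\Sigma$ and not its dual.) By Matsushima's formula the multiplicity space has dimension five, so there is exactly one copy.

Finally, suppose that $r_\Sigma=r_1\oplus\chi$ with $r_1$ lifting $\br_1$. Then $r_1$ is potentially automorphic. By Brauer induction, the partial $L$-function of $r_1\otimes\chi^{-1}$ is a quotient of products of standard $L$-functions of unitary cuspidal representations of $\GL(4)$. It is thus finite and non-zero at $s=1$. Hence $L(s,\Sigma\otimes\chi^{-1})$ has a pole, which is absurd.
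\end{proof}

We next remove all ramification, by the device of Skinner and Wiles \cite{SW}. Solvable base change keeps our representations of $\GL(5)$ cuspidal, since $\br$ has non-solvable image. Choose $K$ so that the base change of $\Pi_5$ has Iwahori-fixed vectors everywhere, and so that $q_v\equiv1\bmod\ell$ at the places above $\n$. Then $H(U)\ne0$ when $U$ is Iwahori at these places.

By Proposition \ref{coh}(1), every character of $\ell$-power order of the finite tori at these places occurs in cohomology. Take one with five distinct components at each place. We obtain a $\Sigma$ whose ramified components are all sums of characters. It becomes unramified over a larger admissible field. We now fix such a $K$, so that $H_\emptyset:=H(U)\neq0$ for $U$ everywhere hyperspecial.

A \emph{Taylor--Wiles set} of level $\nu$ is a finite set $Q$ of split places, of degree one and prime to $\ell v_0$, with the following property. For $v\in Q$, we have $q_v\equiv1\bmod\ell^\nu$ and $\br(\Frob_{\tilde v})$ has five distinct eigenvalues, one of which, $\alpha_v$, is marked. Let $\Delta_v$ be the maximal $\ell$-quotient of $\F_{q_v}^\times$, and put $\Delta_Q=\prod\Delta_v$.

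Let $U_1(v)$ consist of the matrices in $\GL(5,\cO_{K_{\tilde v}})$ whose last row reduces to $(0,0,0,0,x)$ with $x$ trivial in $\Delta_v$. Let $V_v$ be the Hecke operator of $d_v=\mathrm{diag}(1,1,1,1,\varpi_v)$. We write $H_Q$ for the localization of $H(U_1(Q))$ at the ideal $(\varpi,V_v-\alpha_v)_{v\in Q}$. The usual local computation (\cite[\S\S3.1, 3.2 and 3.5]{CHT}, \cite[\S5]{Th12}) gives the following.
\begin{itemize}
\item $H_Q$ is free over $\cO[\Delta_Q]$. Its coinvariants are $H_\emptyset$, compatibly with the Galois and Hecke actions.
\item $H_Q\otimes\overline\Q_\ell$ is a sum of distinct $r_\Sigma$. At $v\in Q$ each of them is a sum of five characters. Only the one lifting $\alpha_v$ can ramify, and it gives the action of $\Delta_v$.
\end{itemize}

\begin{lemm}\label{pair}
There is a perfect pairing $H_Q\times H_Q\to\cO$ for which $\Delta_Q$ and the Hecke operators are self-adjoint, and such that $\langle ga,b\rangle=\langle a,cg^{-1}c\,b\rangle$ for $g\in G_K$.
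\end{lemm}

\begin{proof}
Entrywise conjugation is an automorphism $\theta$ of $G$ that carries the Shimura datum to its complex conjugate. It induces a $c$-semilinear automorphism of the tower of canonical models, which intertwines the Hecke action with its twist by $\theta$ (\cite[Theorem 2.1]{BG}; compare \cite{Tay}).

At a split place, $\theta$ is conjugate to $g\mapsto\tp g^{-1}$. At an inert place all hyperspecial subgroups are conjugate, because $5$ is odd. After composing with a Hecke translation, we may therefore assume that $\theta$ preserves the level, is $g\mapsto d_v\,\tp g^{-1}d_v^{-1}$ at $v\in Q$, and is $g\mapsto\tp g^{-1}$ at the other split places. By uniqueness of the lattice, the resulting automorphism $\Theta$ pulls $\mathcal L$ back to $\mathcal L^\vee$.

Put $\langle a,b\rangle=\mathrm{tr}(a\cup\Theta^*b)$. This is perfect by Poincar\'e duality, and the Galois relation follows from semilinearity. The adjoint of $[UgU]$ is $[U\theta(g)^{-1}U]$, and $\theta(g)^{-1}=g$ for diagonal $g$. So all our operators are self-adjoint, and the pairing remains perfect after localization.
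\end{proof}

\subsection{Deformation rings}

Let $\mathcal G=\GL(5)\rtimes\{1,j\}$, with $jgj^{-1}=\tp g^{-1}$. The orthogonal form on $\br$ extends $\br|_{G_K}$ to a homomorphism $\br:G_{K^+}\to\mathcal G(k)$. After a block diagonal change of basis, $\br(c)=j$. For the adjoint action, $\g_0$ has no invariants. The module $\g_1$ is the sum of two non-isomorphic absolutely irreducible modules, both restricting to $\br_1$ on $G_K$.

A lift is \emph{of type $Q$} if it is Fontaine--Laffaille above $\ell$, unramified outside $Q\ell$, and has the shape described above at each $v\in Q$. The local lifting rings are power series rings over $\cO$ above $\ell$, and over $\cO[\Delta_v]$ at $v\in Q$ \cite[\S\S2.4.1 and 2.4.6]{CHT}. In particular, the local conditions are unobstructed on local $k$-algebras whose maximal ideal has cube zero.

Let $R_Q$ be the universal deformation ring of type $Q$. Each $r_\Sigma$ in $H_Q$ gives a $\overline\Z_\ell$-point of $R_Q$ \cite[Lemmas 2.1.5 and 2.1.7]{CHT}. Conjugation by $s=\mathrm{diag}(1,1,1,1,-1)$ induces an involution $\iota$ of $R_Q$. We call its eigenvectors even or odd, and write $R_Q^+$ for the even subring. This involution and its relation to traces appear in \cite[\S3]{Th15}.

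Write $H^1_Q$ and $H^1_{Q^\perp}$ for the Selmer and dual Selmer groups, and $h^1_Q$, $h^1_{Q^\perp}$ for their dimensions. In the Greenberg--Wiles formula, the places above $\ell$ contribute $6[K^+:\Q]$ for $\g_0$ and $4[K^+:\Q]$ for $\g_1$. The real places contribute the negatives of these numbers. Each $v\in Q$ contributes $1$ for $\g_0$, while $\g_1$ has no cohomology at $v$. The global $H^0$ terms vanish, by Lemma \ref{image}(2) for the twisted modules. Hence
\begin{equation}\label{GW}
h^1_Q(\g_0)-h^1_{Q^\perp}(\g_0(1))=|Q|,\qquad h^1_Q(\g_1)=h^1_{Q^\perp}(\g_1(1))=:t,
\end{equation}
and $X=H^1_Q(\g_1)$ is independent of $Q$. The tangent space of $R_Q$ has odd part $X$ and even part $Z=H^1_Q(\g_0)$.

\begin{lemm}\label{summands}
We have $t\ge1$, and $R_Q^+$ acts on $H_Q$ through the Hecke algebra. There are odd elements $x_1,\dots,x_t\in R_Q$ lifting a basis of $X^*$, and direct summands $M_Q,M_Q'$ of the $R_Q^+$-module $H_Q$, with the following properties.
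\begin{enumerate}
\item After tensoring with $\overline\Q_\ell$, both meet each $r_\Sigma$ in a line. Their $\Delta_Q$-coinvariants are isomorphic to $M_\emptyset$ and $M'_\emptyset$.
\item Both carry perfect $\cO[\Delta_Q]$-bilinear pairings $\{\,,\}$ for which $R_Q^+$ is self-adjoint.
\item There is an $R_Q^+$-linear map $u:M_Q\to M'_Q$ with $\{ua,ub\}=\{x_1^2a,b\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose a universal lift $r$ with $r(c)=j$, and let $\Lambda\subset M_5(R_Q)$ be the image of $\cO[[G_K]]$. Since $r(cg^{-1}c)=\tp r(g)$, this ring is stable under transposition. It maps onto $M_4(k)\times k$ with pronilpotent kernel. As $2$ is invertible, the matrix units lift to matrix units $e_{il}\in\Lambda$ with $\tp e_{il}=e_{li}$. After conjugating $r$ by an orthogonal matrix congruent to $1$, these are the standard matrix units.

The lifts $\iota(r)$ and $srs^{-1}$ are conjugate by a matrix congruent to $1$. This matrix commutes with $j$ and with the $e_{il}$, so it is $1$. Thus the entries of $r$ are even in the diagonal blocks and odd in the others. They generate $R_Q$ topologically. Since $H_\emptyset\neq0$ and each $r_\Sigma$ is irreducible, $t\ge1$.

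Multiplying by matrix units and transposing, we see that every even entry, and every product of two odd entries, is the trace of an element of $\Lambda$. So $R_Q^+$ is topologically generated by traces. By Chebotarev's theorem it acts on $H_Q$ through the Hecke algebra, compatibly with the action of $\Delta_Q$. In the same way, $xe_{15}\in\Lambda$ for every odd entry $x$. We choose the $x_i$ among these entries.

The ring $\Lambda$ acts on $H_Q$, and by Lemma \ref{pair} transposition gives adjoints. Put
\[
M_Q=e_{55}H_Q,\qquad M'_Q=e_{11}H_Q,\qquad u=x_1e_{15},\qquad \{a,b\}=\sum_{\gamma\in\Delta_Q}\langle a,\gamma^{-1}b\rangle\gamma .
\]
Then (1) holds because two lifts of an idempotent are conjugate. Part (2) holds because $e_{11}$ and $e_{55}$ are self-adjoint. Part (3) holds because $\tp u\,u=x_1^2e_{55}$.
\end{proof}

\subsection{The choice of Taylor--Wiles primes}

Taylor--Wiles primes cannot kill the dual Selmer group of $\g_1$. We use them instead to make the corresponding relations generic. For $n\ge t^2$, let $B=(b_{il})$ be a $t\times t$ matrix of variables and $x$ a column of $t$ variables, and put
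\[
P=\cO[[b_{il},z_1,\dots,z_{n-t^2},x_1,\dots,x_t]]/(Bx).
\]
We give $P$ the involution $x\mapsto-x$.

\begin{prop}\label{pres}
There is an $n\ge t^2$ with the following property. For every $\nu$ there is a Taylor--Wiles set $Q$ of level $\nu$ with $|Q|=n$, and an equivariant surjection $P\to R_Q$ that sends $x_i$ to $x_i$.
\end{prop}

\begin{proof}
Let $A_0=k\oplus X^*$, with $X^*$ odd and of square zero. Let $r_0=(1+\sum_i\xi_ix_i)\br$ be the corresponding lift to $A_0$, where the cocycles $\xi_i$ represent the basis of $X$ dual to a basis $x_i$ of $X^*$. The even part $\tg$ of the adjoint module of $r_0$ is an extension
\[
0\to\g_1\otimes X^*\to\tg\to\g_0\to0 .
\]
A cocycle $b$ with values in $\tg$ gives a lift $(1+\delta b)r_0$ to $A_0[\delta]/(\delta^2)$. We define $H^1_Q(\tg)$ by asking that this lift be of type $Q$. As the local conditions are unobstructed on such rings, the local spaces of cocycles fit into the same exact sequence. So the local terms of the Greenberg--Wiles formula are additive, and \eqref{GW} gives
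\begin{equation}\label{GW2}
h^1_Q(\tg)-h^1_{Q^\perp}(\tg^*(1))=|Q| .
\end{equation}

\emph{Step 1: every irreducible submodule $W$ of $\tg^*$ lies in $\g_0^*$.} Identify $\g_i^*$ with $\g_i$ by the trace form. If the claim fails, $W$ embeds in $\g_1\otimes X$. As $\g_1$ is multiplicity free, the image is $W\otimes\xi$, with $W$ a summand of $\g_1$ and $0\ne\xi\in X$. The obstruction to lifting $W\otimes\xi$ to $\tg^*$ is, up to sign, the image of $\xi$ under
\[
\g_1\to\Hom(W,\g_0),\qquad m\mapsto[m,\cdot\,].
\]
This map is injective. Indeed, write elements of $\g_1$ as pairs consisting of a column and a row. The $4\times4$ block of $[(\beta,\gamma),(\beta',\gamma')]$ is $\beta\gamma'-\beta'\gamma$. In $W$ we can choose $\beta'\notin k\beta$, and then $\gamma'\ne0$. The block then vanishes only if $\beta=\gamma=0$.

The module $\Hom(W,\g_0)$ is semisimple since $\ell$ is large \cite{Se94}. So the map is split injective, and the obstruction is non-zero. This is a contradiction.

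\emph{Step 2: killing the dual Selmer group of $\tg$.} Let $L$ be the field cut out by $r_0$, and let $L_\nu=L(\zeta_{\ell^\nu})$. The field $L$ is an $\ell$-extension of the one cut out by $\br$, so $\zeta_\ell\notin L$. Hence a central element of $\Gal(L_\nu/K^+)$ acts on $\tg^*(1)$ by a scalar other than $1$, and this group has no cohomology with values in $\tg^*(1)$.

A non-zero class $y\in H^1_{\emptyset^\perp}(\tg^*(1))$ therefore has non-zero restriction to $G_{L_\nu}$. By Step 1, the span of $y(G_{L_\nu})$ meets $\g_0^*(1)$. By Lemma \ref{image}(1), there is $g\in G_{K(\zeta_{\ell^\nu})}$ such that $\br(g)$ has distinct eigenvalues and one of its eigenprojectors pairs non-trivially with this intersection. Let $e\in\tg$ be the eigenprojector of $r_0(g)$ that lifts it. For $h\in G_{L_\nu}$ we have
\[
\langle y(hg),e\rangle=\langle y(h),e\rangle+\langle y(g),e\rangle ,
\]
and this is non-zero for some $h$. Choose a place $v$ with Frobenius close to $hg$, and mark the eigenvalue belonging to $e$. The dual local condition at $v$ consists of the unramified classes with $\langle y(\Frob_v),e\rangle=0$, so it excludes $y$.

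Each such place lowers the dimension by exactly one. With $n=h^1_{\emptyset^\perp}(\tg^*(1))$, we obtain $Q$ such that $|Q|=n$ and $H^1_{Q^\perp}(\tg^*(1))=0$. The group $H^1_{Q^\perp}(\g_0(1))$ injects into this one, so it vanishes too. By \eqref{GW} and \eqref{GW2}, both $Z$ and $H^1_Q(\tg)$ have dimension $n$. The kernel of $H^1_Q(\tg)\to Z$ contains $X\otimes X^*$. So its image $Z_0$ has codimension at least $t^2$.

\emph{Step 3: the relations.} Present $R_Q$ equivariantly as a quotient of $\cO[[z_1,\dots,z_n,x_1,\dots,x_t]]$, with the $z_i$ even. Modulo $\varpi$, the relations have no constant or linear terms. Their quadratic terms span a space of dimension at most $h^1_{Q^\perp}((\g_0\oplus\g_1)(1))=t$. This is the usual obstruction argument \cite[Lemmas 2.2.11 and 2.3.4]{CHT}, applied modulo the cube of the maximal ideal, where the local conditions are unobstructed. Let $J\subset Z^*\otimes X^*$ be the odd part of this space.

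Suppose that $\zeta\in Z$ lies in the kernel of the natural map $Z\to\Hom(J,X^*)$. The substitution $z\mapsto\delta\zeta$, $x\mapsto x$ into $A_0[\delta]/(\delta^2)$ kills $J$, all even quadratic terms and all higher terms. It thus defines an equivariant homomorphism from $R_Q$, and so a class in $H^1_Q(\tg)$ lifting $\zeta$. Hence the kernel lies in $Z_0$. It follows that $\dim J=t$ and that $Z\to\Hom(J,X^*)$ is surjective.

Choose odd relations $f_1,\dots,f_t$ whose quadratic terms form a basis of $J$. Write $f_i=\sum_lb_{il}x_l$ with $b_{il}$ even. The surjectivity says that the linear terms of the $b_{il}$ are independent modulo $\varpi$. So we may use the $b_{il}$ as coordinates in place of $t^2$ of the $z_i$.
\end{proof}

\subsection{Patching and parity}\label{patch}

Let $S=\cO[[s_1,\dots,s_n]]$ and $\mathfrak a=(s_1,\dots,s_n)$. For each set $Q$ of Proposition \ref{pres}, choose a surjection $S\to\cO[\Delta_Q]$ that carries $\mathfrak a$ onto the augmentation ideal. Lift the resulting map $S\to R_Q^+$ to $P^+$. We apply the usual compactness argument (as in \cite[\S3.5]{CHT}) to the rings, modules, pairings and maps $u$ together. It gives:
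\begin{itemize}
\item a homomorphism $S\to P^+$ and an equivariant surjection $P\to R_\emptyset$ that kills $\mathfrak a$;
\item $P^+$-modules $M,M'$, finite and free over $S$, with $M/\mathfrak aM\cong M_\emptyset$ and $M'/\mathfrak aM'\cong M'_\emptyset$;
\item perfect $S$-bilinear pairings on $M$ and $M'$ for which $P^+$ is self-adjoint;
\item a $P^+$-linear map $u:M\to M'$ with $\{ua,ub\}=\{x_1^2a,b\}$.
\end{itemize}

The part of the affine scheme $Bx=0$ where $x\ne0$ is a vector bundle over $\A^t\smallsetminus\{0\}$. Its closure is defined by a homogeneous prime ideal, which stays prime after completion; call it $\mathfrak q$. So $P$ has two minimal primes, $(x)$ and $\mathfrak q$, and both components have dimension $n+1$. Each $P[1/x_i]$ is regular by the Jacobian criterion. It is finite \'etale over $P^+[1/x_i^2]$, which is therefore regular as well. The modules $M$ and $M'$ have depth $n+1$, so their associated primes are minimal primes of $P^+$.

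The component $x=0$ is not in the support of $M\oplus M'$. If it were, it would be finite and surjective over $\mathrm{Spec}\,S$, and so would have a point above $\mathfrak a$. This point would come from some $\Sigma$ in $H_\emptyset$, and $r_\Sigma$ would be reducible. As $P^+$ is reduced at its other generic point, $M$ and $M'$ are torsion-free modules over the domain $T=(P/\mathfrak q)^+$. In particular $T$ is finite over $S$.

At the point of any $\Sigma$ in $H_\emptyset$, some $x_i^2$ is a unit, so $T$ is regular there. By the Auslander--Buchsbaum formula, $M$ and $M'$ are free at this point. By Lemma \ref{summands}(1) their fibres there are lines. Hence both have rank one over $T$.

Now consider the prime $(x,\det B)$ of $P$. It contains $\mathfrak q$, as one sees by scaling a kernel vector of a singular matrix to zero. At this prime, the minor of $B$ obtained by deleting the first row and column is a unit. So the last $t-1$ equations express $x_2,\dots,x_t$ as multiples of $x_1$. Also $\det B\in\mathfrak q$. The localization of $P/\mathfrak q$ is thus a discrete valuation ring with uniformizer $x_1$. The involution negates $x_1$ and is trivial on the residue field. Hence, if $\mathfrak p$ is the prime of $T$ below, $T_{\mathfrak p}$ is a discrete valuation ring with uniformizer $x_1^2$.

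The module $\Omega=\Hom_S(T,S)$ is torsion-free of rank one over $T$, and $\Hom_S(M,S)=\Hom_T(M,\Omega)$. Our pairings therefore give perfect $T_{\mathfrak p}$-bilinear pairings on $M_{\mathfrak p}$ and $M'_{\mathfrak p}$, with values in $\Omega_{\mathfrak p}$. All three modules are free of rank one. After choosing bases, $u$ is multiplication by an element $u_0\in T_{\mathfrak p}$, and the identity $\{ua,ub\}=\{x_1^2a,b\}$ becomes
\[
x_1^2=(\text{unit})\cdot u_0^2 .
\]
The left side has valuation one and the right side has even valuation. This contradiction proves Proposition \ref{key}. \qed

\subsection{Conclusion}

The representation $\sigma_1\otimes\sigma_2^\vee$ lifts $\br_1$ and is crystalline with the distinct weights $\pm a_\tau,\pm b_\tau$. By Proposition \ref{key} and automorphy lifting, it corresponds to a self-dual cuspidal representation $\Pi_4$ of $\GL(4,\A_F)$ with trivial central character. It remains to recover the two factors. A similar descent from a tensor product is used by Dieulefait \cite{Di26}.

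The parameter of $\Pi_{4,\tau}$ is $I_{a_\tau}\oplus I_{b_\tau}$. It is a sum of two distinct irreducible orthogonal representations, so it is not symplectic. By \cite[\S12]{GT}, $\Pi_4$ is not of symplectic type. It therefore descends to the split group $\SO(4)$, which means that $\Pi_4=f_1\boxtimes f_2$ for cuspidal representations $f_i$ of $\GL(2,\A_F)$ (\cite{GRS}; see also \cite{AR}).

The parameter at $\tau$ forces $f_{1,\tau}$ and $f_{2,\tau}$ to be discrete series of weights $1+b_\tau\pm a_\tau$, in some order. These weights all have the parity of $w+1$. So suitable twists of the $f_i$ are regular algebraic, with Galois representations $\rho_{f_i}$. Taking exterior squares gives
\[
\ad\sigma_1\oplus\ad\sigma_2\cong\ad\rho_{f_1}\oplus\ad\rho_{f_2}.
\]
As $\ad\sigma_i$ is irreducible, $\sigma_i$ is the twist of $\rho_{f_1}$ or $\rho_{f_2}$ by a character. This character is de Rham, hence algebraic. So $\sigma_i$ is modular. This proves Theorem \ref{mod} and completes the proof of Theorem \ref{main}. \qed

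\end{document}
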